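\documentclass[nofootinbib,eqsecnum,tightenlines,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Perfect discretizations and one-loop gluing for gravity\\ on general Einstein backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discretization is perfect if its amplitudes reproduce themselves under gluing. Asante and Dittrich constructed such amplitudes for linearized four-dimensional gravity, Fourier mode by Fourier mode, on a flat toroidal annulus. We construct them on compact Einstein backgrounds of any dimension $d\geq3$ and any cosmological constant, without assuming symmetries. The slices can have arbitrary shape if they carry conformal boundary data. For Dirichlet data their Brown--York tensor has to be definite. Assuming that two bulk Laplace operators are invertible, we prove that the modulus of the regularized covariant one-loop amplitude solves the fixed point equation. The gluing measure is the natural measure on boundary data modulo tangential and normal diffeomorphisms, times a local factor. Zero modes of the boundary value problem are included. For twisted thermal flat space we fix the function left free in the earlier result and give the correction for the solid torus in closed form for each mode.
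\end{abstract}

\maketitle

\section{Introduction}

In a diffeomorphism invariant theory it should not matter where a lattice is placed, nor how fine it is. Perfect discretizations \cite{HN,Improve} achieve this by giving each building block its continuum amplitude. Gluing two blocks must then return the amplitude of their union. This fixed point condition has been solved for quantum mechanical systems \cite{Kleinert,BDS}, and perfect actions are known for free fields and three-dimensional gravity \cite{Improve,BDH}.

Asante and Dittrich \cite{AD} treated a system with propagating gravitons. They sliced twisted thermal flat space at constant radii, computed the Hamilton--Jacobi functional (HJF) of a toroidal annulus, and solved the fixed point condition for the one-loop correction. As in \cite{Hol1,Hol4D,SBF}, diffeomorphisms that move the boundary contribute to the result.

That construction uses the symmetry of the background throughout. It gives an unregularized product over the non-zero Fourier modes, which contains a free function $q(r)$. Moreover, the fixed point condition does not single out the one-loop correction. If $M(k,r_2,r_1)$ is a solution, so is $e^{f(k,r_2)-f(k,r_1)}M(k,r_2,r_1)$ for any $f$.

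Here we start from the covariant one-loop amplitude and prove that it is a fixed point. The proof needs no symmetry and holds for every dimension $d\geq3$ and every cosmological constant. The resulting discretization is independent of the number, the position and the shape of the slices. All determinants are regularized and finite, and the only trace of the regularization is a local factor in the measure on each slice. The precise statement is in Section \ref{Summary}.

The closest general results are due to Barvinsky. He derived the Van Vleck prefactor of a constrained system from the covariant path integral \cite{Barv1}, and split one-loop determinants into bulk and boundary parts \cite{BN,Barv2}. We adopt his boundary conditions and this split. For field theories the derivation in \cite{Barv1} is formal, as is pointed out there. In gravity there is a specific obstacle to making it precise: the Dirichlet problem is not elliptic \cite{AE,Anderson,Witten}. Two remedies are known \cite{Anderson,Witten}. One can fix the conformal metric and the mean curvature instead, or one can impose a definiteness condition on the extrinsic curvature. We treat both. In the second case the operator that determines the boundary lapse is controlled by a subleading symbol, whose sign is opposite on the two sides of a slice. Handling this is the main technical step.

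Cutting gravitational path integrals with a Faddeev--Popov measure on the slice is also discussed in \cite{WittenCan,HM,MSS}. That gluing rules have to be checked at one loop is illustrated by \cite{CJ}, where a Lorentzian late-time pairing is found not to reproduce the Euclidean sphere amplitude. We are not aware of an earlier regularized gluing formula for gravitons on general backgrounds. Our analytic input is the formula of Burghelea, Friedlander and Kappeler (BFK) for Laplace operators \cite{BFK}, and the locality of the multiplicative anomaly \cite{Fr,KV,OP}.

Section \ref{SecBack} introduces the backgrounds, boundary data and determinants. We construct the HJF in Section \ref{SecHJF} and derive its recursion relation in Section \ref{SecRec}. Section \ref{SecOL} establishes the fixed point equation for the one-loop correction. In Section \ref{SecFlat} we return to twisted thermal flat space, and Section \ref{Disc} discusses the scope of the result. Two appendices contain the expansion of the action and the rules for determinants.

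\section{Einstein backgrounds with finite boundary}\label{SecBack}

\subsection{Regions and boundary data}

Let $(\cM,g)$ be a smooth compact Riemannian manifold of dimension $d\geq3$ with $R_{ab}=\lambda g_{ab}$, where $\lambda=2\Lambda/(d-2)$. The boundary has outward unit normal $n$, induced metric $h_{AB}$, covariant derivative $D_A$ and extrinsic curvature $K_{AB}=\nabla_An_B$. Its Brown--York tensor is $\pi^{AB}=K^{AB}-Kh^{AB}$. We write $g^{\rm full}_{ab}=g_{ab}+\gamma_{ab}$ and denote the boundary values of the perturbation by
\be
\eta_{AB}=\gamma_{AB},\qquad v_A=\gamma_{nA},\qquad \phi=\gamma_{nn}.
\ee
With $\bar\gamma_{ab}=\gamma_{ab}-\frac12g_{ab}\gamma^c_c$, the de Donder gauge function, the graviton operator and the ghost operator are
\be
F_b=\nabla^a\bar\gamma_{ab},\qquad (L\gamma)_{ab}=-\nabla^2\gamma_{ab}-2R_{acbd}\gamma^{cd},\qquad Q\xi=-\nabla^2\xi-\lambda\xi .
\ee

We call a region \emph{regular} if $L$ and $Q$ are invertible on fields all of whose components vanish at the boundary. All regions are assumed to be regular. By the Poincar\'e inequality this holds for every connected flat region with boundary, and for sufficiently thin slabs in any background. In a one-parameter family of strictly growing regions it fails only at isolated parameter values, since the eigenvalues decrease strictly.

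Each boundary component carries one of two types of data $y$.
\begin{itemize}
\item \emph{Dirichlet data}, $y=\eta$. We require that $\pi^{AB}$ is positive definite or negative definite on this component. This is the case, for example, if it is strictly convex or concave.
\item \emph{Conformal data}, $y=(\eta^\circ,\vartheta)$. Here the full boundary metric is $(1+\omega)(h_{AB}+\eta^\circ_{AB})$ with $\eta^\circ$ trace-free, and the prescribed mean curvature is $K+\vartheta$. To first order $\eta=\eta^\circ+\omega h$. There is no condition on the shape of the component.
\end{itemize}
The remaining boundary values are integrated over. With $\Omega=(1-D^2)^{1/2}$ we parametrize them by
\be\label{nu}
\nu=(\phi,u)\quad\text{or}\quad\nu=(\omega,\phi,u),\qquad u_A:=v_A-\tfrac12D_A\Omega^{-1}\phi ,
\ee
for Dirichlet and conformal data respectively.

\subsection{Determinants on the boundary}\label{SecDet}

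In place of a Fourier transform we use matrices of classical pseudodifferential operators of integer order. Assign an integer weight $s_j$ to each column and $t_i$ to each row. We call a matrix \emph{bounded} if its $(i,j)$ entry has order at most $s_j-t_i$. It is \emph{elliptic} if, in addition, the symbols of exactly these orders form an invertible matrix for all momenta $k\neq0$. This is ellipticity in the sense of Douglis and Nirenberg.

Appendix \ref{AppDet} defines, by zeta regularization, the modulus $|A|$ of the determinant of an invertible elliptic matrix. We write $\simeq$ for equality up to a \emph{local factor} $\exp\oint\sqrt h\,\ell$, where $\ell$ is determined at each point by finitely many terms and derivatives of the symbols involved. In our applications $\ell$ depends on finitely many derivatives of the background metric at the hypersurface. The following rules are derived in the appendix.
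\begin{itemize}
\item[(D1)] $|AA'|\simeq|A||A'|$ for matching weights, $|A^*|\simeq|A|$, and $|A\oplus A'|=|A||A'|$. A common shift of all weights changes $|A|$ by a local factor.
\item[(D2)] $|A(1+E)|=|A|\,|\det(1+E)|$ for smoothing $E$, with the Fredholm determinant on the right.
\item[(D3)] $|U|\simeq1$ if $U$ is bounded and unipotent (block triangular with unit diagonal), or if it is covariantly constant and connects only rows and columns of equal weight.
\item[(D4)] Let one entry of $A$, the pivot, be elliptic of index zero and of the maximal order allowed. Shift the weights of its row and its column by the same integer. If $A$ is elliptic for both sets of weights, then $|A|$ changes by a local factor.
\end{itemize}
For a symmetric elliptic $T$, let $\Pi$ be the $L^2$ projector onto its finite-dimensional kernel, and $dz$ the $L^2$ measure on this kernel. We denote by $T^+$ the operator that inverts $T$ on the orthogonal complement and vanishes on the kernel. We define
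\be
|T|':=|T+\Pi|,\qquad [T]:=(|T|')^{-1/2}\,dz .
\ee
Thus $[T]$ is the modulus of the Gaussian integral of $e^{-\pi\la x,Tx\ra}$, with the zero modes left unintegrated. It obeys the change of variables formula
\begin{itemize}
\item[(D5)] $[U^*TU]\simeq|U|^{-1}[T]$ for invertible elliptic $U$, the two kernels being identified by $U$.
\end{itemize}

\section{The Hamilton--Jacobi functional}\label{SecHJF}

\subsection{Zeroth and first order}

With $\kappa=8\pi G_N$, the action for Dirichlet data is
\be\label{action}
S=-\frac1{2\kappa}\int_\cM\sqrt g\,(R-2\Lambda)-\frac1\kappa\oint_{\partial\cM}\sqrt h\,K .
\ee
On a component with conformal data we add $\frac\alpha\kappa\oint\sqrt{h^{\rm full}}\,(K+\vartheta)$, where $\alpha=\frac{d-2}{d-1}$ and $K$ is the background value. This is the Legendre transform to York's variables \cite{York}. From now on we suppress background volume elements.

The first order term is $\frac1{2\kappa}\oint\pi^{AB}\eta_{AB}$ for Dirichlet data and $\frac1{2\kappa}\oint(K^{AB}\eta^\circ_{AB}+2\alpha\vartheta)$ for conformal data. Both $K_{AB}$ and $\vartheta$ change sign with $n$. The zeroth and first order contributions of a shared boundary therefore cancel, and these orders are additive under gluing.

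\subsection{Second order: the boundary form}

Let $\cE(\gamma,\gamma)/8\kappa$ be the second order of (\ref{action}) plus the gauge fixing term $\frac1{4\kappa}\int F^2$. Appendix \ref{App2nd} shows that the symmetric form $\cE$ is
\be\label{E}
\cE(\gamma',\gamma)=\int\bar\gamma'^{ab}(L\gamma)_{ab}+\oint\Big(\eta'_{AB}(2p^{AB}-h^{AB}F_n)+\phi'F_n+2v'^AF_A\Big),
\ee
where $p^{AB}=h^{-1/2}\delta(\sqrt h\,\pi^{AB})$ and $F$ are evaluated on $\gamma$. For conformal data the quadratic form has the additional term
\be\label{extra}
\oint\Big(4(d-2)\,\omega\vartheta+4\omega K^{AB}\eta^\circ_{AB}+(d-2)(d-3)K\omega^2-2\alpha K\eta^\circ_{AB}\eta^{\circ AB}\Big).
\ee

By regularity, given boundary values have a unique extension with $L\gamma=0$. Evaluating the quadratic form on it defines a symmetric boundary operator $N$, with blocks
\be\label{N}
\la(y,\nu),N(y,\nu)\ra=\la y,Ay\ra+2\la\nu,Cy\ra+\la\nu,B\nu\ra .
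\ee
For both $L$ and $Q$, the map from the boundary value of a solution to its normal derivative is a classical pseudodifferential operator with principal symbol $|k|$ times the identity. Its full symbol is determined locally by the metric, and it couples different boundary components only by smoothing operators, see e.g.\ \cite{KL}. Hence $N$ is pseudodifferential of order at most one, with locally determined symbol.

The $\phi$ and $u$ rows of the equation $B\nu+Cy=0$ say that $F=0$ on the boundary. The $\omega$ row is
\be\label{omegarow}
2(d-2)(\vartheta-\delta K)-(d-1)F_n=0 .
\ee
On an Einstein background one has
\be\label{ids}
F[{\cal L}_\xi g]=-Q\xi,\qquad L\,{\cal L}_\xi g={\cal L}_{Q\xi}\,g,\qquad F[L\gamma]=QF[\gamma].
\ee
The last identity and regularity imply that $F$ then vanishes everywhere, so that $\gamma$ solves the linearized Einstein equations with data $y$. Conversely, by the first identity any solution is brought into de Donder gauge by a unique $\xi$ that vanishes on the boundary. The solutions of $B\nu+Cy=0$ are thus the linearized solutions with data $y$, modulo such diffeomorphisms.

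\subsection{Diffeomorphism modes}\label{SecDiffeo}

A vector field $\xi=(\xi_n,\xi_A)$ along the boundary changes the data by $y=\sG\xi$. For Dirichlet data this is
\be\label{G}
\eta_{AB}=2K_{AB}\xi_n+D_A\xi_B+D_B\xi_A .
\ee
For conformal data, $\eta^\circ$ is the trace-free part of (\ref{G}) and
\be
\vartheta=-D^2\xi_n-(K_{AB}K^{AB}+\lambda)\xi_n+\xi^AD_AK .
\ee
Extend $\xi$ into the bulk by $Q\xi=0$. By (\ref{ids}), the \emph{diffeomorphism mode} $\gamma={\cal L}_\xi g$ satisfies $L\gamma=0$ and $F=0$. Its boundary values are $\phi=2n\cdot\nabla_n\xi$ and $v_A=(\nabla_n\xi)_A+n\cdot\nabla_A\xi$. Up to operators of order zero acting on $\xi$, this gives $v_A=|k|\xi_A+\im k_A\xi_n$ and
\be\label{modes}
\phi=2|k|\xi_n,\qquad u_A=|k|\xi_A .
\ee
The variation $p^{AB}$ is that produced by displacing the hypersurface in the fixed background. It therefore depends only on the boundary value of $\xi$, and it changes sign with $n$. For a normal displacement $\delta K_{AB}=-D_AD_B\xi_n$ up to terms without derivatives of $\xi_n$. The leading part of $p^{AB}$ is then
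\be\label{p}
p^{AB}=-k^2P^{AB}\xi_n,\qquad P^{AB}:=h^{AB}-\hat k^A\hat k^B,\qquad\hat k:=k/|k| .
\ee

\subsection{Solving for lapse and shift}

We now show that $B$ is elliptic. Replacing $\nabla_n$ by $|k|$, we find at order one
\be
F_n=\tfrac12|k|(\phi-\tr\eta)+\im k\cdot v,\qquad F_A=|k|v_A+\im k^B\eta_{AB}-\tfrac\im2k_A(\phi+\tr\eta).
\ee
With $v=u+\frac\im2\hat k\phi$, the $u$ and $\phi$ rows of $N$ become
\be\label{rows}
2F_A=2|k|u_A+2\im k^B\eta_{AB}-\im k_A\tr\eta,\qquad F_n-\im\hat k^AF_A=-|k|P^{AB}\eta_{AB}.
\ee
So $B_{uu}$ has symbol $2|k|$, whereas $B_{\phi u}$, $B_{u\phi}$ and $B_{\phi\phi}$ have order zero.

For conformal data, $B_{\phi\omega}$ and $B_{\omega\phi}$ have symbol $-(d-2)|k|$. They are the only entries of order one in the $\phi$ row and the $\phi$ column. Hence $B$ is elliptic, with column weights one and row weights zero.

For Dirichlet data we need the symbol $b$ of $B_{\phi\phi}$ at order zero. It can be read off from a diffeomorphism mode $(\eta,\nu)$ whose boundary value is $\xi=fn$ on the given component and zero on the others. Here $\eta_{AB}=2K_{AB}f$ and $N(\eta,\nu)=(2p,0)$. Writing $(0,\nu)=(\eta,\nu)-(\eta,0)$ gives
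\be
\la\nu,B\nu\ra=-2\la\eta,p\ra+\la\eta,A\eta\ra .
\ee
Both sides are quadratic forms in $f$ of order two. By (\ref{p}) the right hand side has symbol $4k^2P^{AB}K_{AB}$. By (\ref{modes}), $\phi$ has order one in $f$ and $u$ has order zero. Only $B_{\phi\phi}$ therefore contributes at order two on the left, and it gives $4k^2b$. Thus
\be\label{b}
b=P^{AB}K_{AB}=-\pi^{AB}\hat k_A\hat k_B\neq0 .
\ee
Up to a factor $2k^2$, this is the symbol of the boundary graviton operator of \cite{SBF,AD}. We give the columns $(\phi,u)$ the weights $(0,1)$ and both rows the weight zero. The symbol of $B$ is then triangular with diagonal $(b,2|k|)$, so $B$ is elliptic. We always define $|B|'$ with the weights given here.

\subsection{The second order Hamilton--Jacobi functional}

It follows that the space $H(\cM)=\ker B$ of solutions with vanishing data is finite-dimensional, and that $B^+$ is pseudodifferential. We keep the zero modes $z\in H(\cM)$ as arguments of the amplitude, like the residual fields of \cite{CMR}. Inserting $\nu=z-B^+Cy$ into (\ref{N}) gives the perfect action
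\be\label{S}
\cS_\cM(y,z)=\la y,(A-C^*B^+C)y\ra+2\la z,Cy\ra .
\ee
Stationarity in $z$ imposes $\Pi Cy=0$. These finitely many conditions are exactly those under which the linearized equations can be solved. If they hold, the second order HJF is $\cS_\cM/8\kappa$. An example of such a condition appears in the constant Fourier mode of \cite{AD}.

\section{Recursion relation for the Hamilton--Jacobi functional}\label{SecRec}

Let a closed hypersurface $\Sigma$ in the interior cut $\cM$ into $\cM_1$ and $\cM_2$, and let $Y=\partial\cM$. The two pieces share the data $y$ on $\Sigma$, where $\vartheta=\vartheta_1=-\vartheta_2$ in the conformal case. Quantities with a label $i$ refer to the outward normal $n_i$ of $\cM_i$, and we put $n=n_1$.

Extend a tensor given on $\Sigma$ to solutions of $L\gamma=0$ on both sides that vanish on $Y$. The sum of the two outward normal derivatives defines the jump operator $J_L$. We define $J_Q$ for vectors in the same way. Both are self-adjoint with symbol $2|k|$. They are invertible, because a zero mode would give a solution on $\cM$ that vanishes on $Y$.

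Consider $W=N_1+N_2$ as a form in $X=(y,\nu_1,\nu_2)$, at fixed data $y_Y$ on $Y$. The variables $\nu_i$ include their values $\nu_Y$ on $Y$. For a vector field $\xi$ along $\Sigma$, take the diffeomorphism modes on both sides with $\xi=0$ on $Y$, and call their boundary values $X_\xi$. Then
\be\label{inv}
W(X+X_\xi)=W(X).
\ee
To see this, apply the operator of $W$ to $X_\xi$. The $\nu_i$ rows vanish since $F=0$ and $\vartheta=\delta K$. The $y_Y$ rows vanish since $Y$ is not displaced. In the $y$ rows the two sides cancel, since $\eta$ agrees on both sides, while $p^{AB}$ and (\ref{extra}) are odd under $n\to-n$.

The discontinuity of the normal components of $\gamma$ across $\Sigma$ is $j(X)=(\frac12(\phi_1-\phi_2),\,v_1+v_2)$. The expressions for $\phi$ and $v$ in Section \ref{SecDiffeo} give the exact relation
\be\label{jump}
j(X_\xi)=J_Q\,\xi .
\ee
Every $X$ therefore has a unique decomposition
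\be\label{Phi}
X=\Phi(x,\xi):=x+X_\xi,\qquad j(x)=0 .
\ee

For Dirichlet data, $x$ consists of $\nu_Y$ and a single tensor $\gamma|_\Sigma=(\eta,\phi,v)$. We call the restriction of $W$ to such $x$ the form $T$.

For conformal data, $x$ also contains $\vartheta$ and $\omega_-=\omega_1-\omega_2$. At $\omega_-=0$ the two terms (\ref{extra}) cancel and we again obtain $T$. The remainder is $\oint\omega_-(4(d-2)\vartheta+\ldots)$, where the dots stand for operators of order at most one acting on the other variables. A shift of $\vartheta$ removes them, and leaves
\be\label{confT}
W(x)=T+4(d-2)\oint\omega_-\vartheta .
\ee

The boundary term in (\ref{E}) is odd under $n\to-n$, and normal derivatives enter it only through $\bar\gamma'^{ab}\nabla_n\gamma_{ab}$ (Appendix \ref{App2nd}). For a continuous tensor all other terms cancel between the two sides. The block of $T$ that acts on $\gamma|_\Sigma$ is thus $J_L$ followed by trace reversal. Stationarity in $\gamma|_\Sigma$ means that the two solutions join smoothly. Eliminating $\gamma|_\Sigma$ from $T$ therefore returns the form (\ref{N}) of $\cM$.

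We can now find the stationary points of $W$ in two ways. Eliminating first the parts of $\nu_i$ orthogonal to $H(\cM_i)$ leaves $\cS_1+\cS_2$. Using instead (\ref{inv}), (\ref{Phi}) and (\ref{confT}) leads to $\cS_\cM$. Hence
\be\label{recS}
\underset{z}{\rm stat}\;\cS_\cM=\underset{y,z_1,z_2}{\rm stat}\,(\cS_1+\cS_2),
\ee
and the two sides have stationary points for the same data $y_Y$.

\section{The one-loop correction}\label{SecOL}

We rescale the perturbations so that their weight is $e^{-\pi\cE}$. Following \cite{Barv1,Barv2}, the path integral runs over all $\gamma$ with given data $y$, and over ghosts that vanish on the boundary. Split $\gamma$ into a part that vanishes on the boundary and a solution of $L\gamma=0$. These decouple in (\ref{E}). Performing the three Gaussian integrals leads us to \emph{define} the one-loop correction by
\be\label{M}
M(\cM)=m(\cM)\,dz:=\frac{|\det_\zeta Q|}{|\det_\zeta L|^{1/2}}\;[B].
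\ee
The bulk determinants refer to fields that vanish on the boundary. The amplitude is
\be
{\cal Z}_\cM=M(\cM)\,\exp\big(-(S^{(0)}+S^{(1)})/\hbar-\pi\cS_\cM\big).
\ee
By taking moduli we discard the phases that come from rotating the conformal factor and other negative modes.

On $\Sigma$ we use the $L^2$ measure for $y$, divided by the $L^2$ measure for $\xi$. In Faddeev--Popov form this is ${\cal D}y\;\delta(\sG^*y)\det(\sG^*\sG)$. We impose the delta function with a vector multiplier $\mu$. The Hessian of the gluing integral is then the operator $\hat\cS$ of the form
\be
\cS_1(y,z_1)+\cS_2(y,z_2)+2\la y,\sG\mu\ra\qquad\text{at }y_Y=0 .
\ee
We will show that $\hat\cS$ and $\sG^*\sG$ are elliptic, and that
\be\label{kernel}
\ker\hat\cS\cong H(\cM)\oplus\ker\sG\oplus\ker\sG .
\ee
One copy of $\ker\sG$ consists of residual gauge transformations, which leave $y$ fixed and shift the $z_i$. The other consists of multipliers that impose no condition. We divide by their $L^2$ measures $da$ and $da'$, and define
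\be\label{measure}
\int{\cal D}_\Sigma\;dz_1dz_2\,e^{-\pi(\cS_1+\cS_2)}:=c(\Sigma)\,|\sG^*\sG|'\,\frac{[\hat\cS]}{da\,da'}\;e^{-\pi\,{\rm stat}(\cS_1+\cS_2)} ,
\ee
with a local factor $c(\Sigma)$ to be chosen.

To prove the fixed point equation, we evaluate in two ways the Gaussian integral $[\hat W]$ of
\be
\hat W(X,\mu)=W(X)+2\la y,\sG\mu\ra\qquad\text{at }y_Y=0 .
\ee
For this we need weights on $\Sigma$ for which every step is elliptic. We put $\phi_\pm=(\phi_1\pm\phi_2)/\sqrt2$ and choose the column weights
\be\label{weights}
\begin{array}{l|ccccccc}
&\ \phi_-\ &\ \vartheta\ &\ \xi_n\ &\ \xi_A\ &\ \mu_n\ &\ \mu_A\ &\ \text{all others}\\\hline
\text{Dirichlet}&0&-&1&2&0&1&1\\
\text{conformal}&1&0&2&2&3&1&1
\end{array}
\ee
In the operator of a quadratic form, the row of a variable of weight $s$ has weight $1-s$. In a change of variables, it has weight $s$. On $Y$ we keep the weights that define $|B|'$. Every change of variables below is the identity on $Y$, up to smoothing operators. By (D2), local factors then arise only on $\Sigma$.

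\subsection{Gauge sector}

We first show that $\Phi$ is elliptic and that
\be\label{detPhi}
|\Phi|\simeq|J_Q| .
\ee
Suppose that $\phi_-$ has weight one and $\xi_n$ has weight two, as for conformal data. We can then pass from $u_i$ back to $v_i$, and use $j(X)$ as one of the coordinates of $X$. These changes are bounded and are covered by (D3). By (\ref{jump}) they make $\Phi$ block triangular with diagonal $(1,J_Q)$. This gives (\ref{detPhi}).

For Dirichlet data both weights are lower by one. By (\ref{modes}), $\xi_n$ enters $u_1$ and $u_2$ at order zero. It also enters $\phi_+$ at order zero, because the leading terms $\pm2|k|\xi_n$ of the two sides cancel. Together with (\ref{G}) this shows that $\Phi$ is still bounded. In the $\phi_-$ row, the only entry of maximal order is $\sqrt2\,(J_Q)_{nn}$, in the $\xi_n$ column. It is elliptic and self-adjoint. After deleting this row and column, the symbol is
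\be
(\eta,\phi,v,\xi_A)\mapsto\Big(\eta_{AB}+2\im k_{(A}\xi_{B)},\ \ \sqrt2\phi,\ \ \pm v_A-\tfrac\im2\hat k_A\phi+|k|\xi_A\Big),
\ee
where the two signs give $u_1$ and $u_2$. This map is invertible. So $\Phi$ is elliptic for both sets of weights, and (D4) extends (\ref{detPhi}) to the Dirichlet weights.

Next, $\sG^*\sG$ is elliptic from the $\xi$ columns to the $\mu$ rows. For Dirichlet data it suffices that the symbol $2K_{AB}\xi_n+2\im k_{(A}\xi_{B)}$ is injective. If it vanishes, contraction with $P^{AB}$ gives $b\,\xi_n=0$, so $\xi_n=0$ and then $\xi_A=0$. For conformal data the symbol of $\sG^*\sG$ is triangular. Its diagonal entries are $|k|^4$ and the symbol of the conformal Killing Laplacian, which is invertible for $d\geq3$. In both cases $\sG^*$ is bounded from the $y$ columns to the $\mu$ rows.

Now insert $X=\Phi(x,\xi)$ into $\hat W$. By (\ref{inv}) the result is $W(x)+2\la y+\sG\xi,\sG\mu\ra$, where $y$ now denotes the data of $x$. The bounded unipotent shift $\xi\to\xi-(\sG^*\sG)^+\sG^*y$ turns this into
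\be
W(x)+2\la\xi,\sG^*\sG\mu\ra .
\ee
In the conformal case the shift leading to (\ref{confT}) is bounded, and the last term there contributes a local factor by (D3). Finally, eliminating $\gamma|_\Sigma$ from $T$ gives $[T]\simeq|J_L|^{-1/2}[B_\cM]$.

We have transformed $\hat W$ into a direct sum of elliptic operators by elliptic changes of variables. So $\hat W$ is elliptic, its kernel is the right hand side of (\ref{kernel}), and (D5) gives
\be\label{first}
|J_Q|^{-1}\,[\hat W]\simeq\frac{[B_\cM]\;da\,da'}{|J_L|^{1/2}\,|\sG^*\sG|'} .
\ee

\subsection{Graviton sector}

The second evaluation eliminates $\nu=(\nu_1,\nu_2)$ first. We need that $B=B_1\oplus B_2$ is elliptic for the weights (\ref{weights}), and that
\be\label{BB}
|B|'\simeq|B_1|'\,|B_2|' .
\ee
For conformal data there is nothing to prove, as these are the defining weights.

For Dirichlet data, (\ref{b}) shows that the two sides have symbols $b_2=-b_1$. The entries $B_{\phi_+\phi_+}$ and $B_{\phi_-\phi_-}$ therefore have order $-1$, and $B$ is bounded. The entries $B_{\phi_+\phi_-}=B_{\phi_-\phi_+}$ are self-adjoint with symbol $b_1\neq0$. They are the only entries of maximal order in the $\phi_+$ row and the $\phi_+$ column. What remains after expanding the determinant of the symbol along this row and column is the block $2|k|$ of the $u_i$. Hence $B$ is elliptic.

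Lowering the weights of the $\phi_+$ column and the $\phi_-$ row by one gives all lapse rows and columns weight zero. These are the defining weights for $B_1$ and $B_2$. We apply (D4) to $B+\Pi$ with pivot $B_{\phi_-\phi_+}$, and rotate back from $\phi_\pm$ to $\phi_i$. This proves (\ref{BB}).

Since $\hat W$ is bounded and $B$ is elliptic, the unipotent shift $\nu_i\to\nu_i-B_i^+C_iy$ is bounded. It turns $\hat W$ into
\be
\cS_1(y,\Pi_1\nu_1)+\cS_2(y,\Pi_2\nu_2)+2\la y,\sG\mu\ra+\la\nu,B\nu\ra .
\ee
The last term depends only on the part of $\nu$ orthogonal to the zero modes, and the other terms do not depend on that part. It follows that $\hat\cS$ is elliptic and that its kernel is identified with that of $\hat W$. This proves (\ref{kernel}). With (D2), (D3), (D5) and (\ref{BB}) we obtain
\be\label{second}
[\hat W]\simeq\big(|B_1|'\,|B_2|'\big)^{-1/2}\,[\hat\cS].
\ee

\subsection{Summary}\label{Summary}

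It remains to glue the bulk determinants. Let $O$ be a self-adjoint operator of Laplace type on a vector bundle, with Dirichlet conditions. The BFK formula \cite{BFK,Lee,KL} states that, for large $t$,
\be
{\det}_\zeta(O_\cM+t)=e^{{\cal P}(t)}\,{\det}_\zeta(O_{\cM_1}+t)\,{\det}_\zeta(O_{\cM_2}+t)\,{\det}_\zeta J_{O+t},
\ee
where $\cal P$ is a polynomial whose coefficients are local integrals over $\Sigma$. All factors are holomorphic in $t$ as long as the three bulk operators are invertible. For $O=L,Q$ we can thus continue to $t=0$. The jump operators have finitely many negative eigenvalues, so $|\det_\zeta J|\simeq|J|$. With $\Gamma_i=|\det_\zeta Q_i|\,|\det_\zeta L_i|^{-1/2}$, equations (\ref{first}) and (\ref{second}) now give
\be\label{chain}
M(\cM)\simeq\Gamma_1\Gamma_2\frac{|J_Q|}{|J_L|^{1/2}}[B_\cM]\simeq\Gamma_1\Gamma_2\,|\sG^*\sG|'\frac{[\hat W]}{da\,da'}\simeq m(\cM_1)\,m(\cM_2)\,|\sG^*\sG|'\frac{[\hat\cS]}{da\,da'} .
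\ee
We choose $c(\Sigma)$ to be the accumulated local factor. It is computed from symbols on $\Sigma$ alone. Combining (\ref{chain}) with (\ref{recS}) and the additivity of the lower orders, we have proved the following.

\medskip\noindent
{\bf Theorem.} {\it Let $\cM=\cM_1\cup_\Sigma\cM_2$ be a compact Einstein manifold of dimension $d\geq3$, with $\cM$, $\cM_1$ and $\cM_2$ regular. Let each component of $\partial\cM$ and of $\Sigma$ carry conformal data, or Dirichlet data with definite $\pi^{AB}$. Then the one-loop corrections (\ref{M}) and the prefactor in (\ref{measure}) are finite non-zero multiples of Lebesgue measure on the finite-dimensional spaces of zero modes. There is a local factor $c(\Sigma)$, independent of the geometry and topology away from $\Sigma$, such that
\be\label{final}
{\cal Z}_\cM=\int{\cal D}_\Sigma\;{\cal Z}_{\cM_1}\,{\cal Z}_{\cM_2} .
\ee
This is an equality of measures on $H(\cM)$. It holds for all data on $\partial\cM$ that admit a linearized solution, and these are exactly the data for which the integrand has a stationary point.}
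\medskip

The theorem can be iterated. Cut $\cM$ successively along disjoint hypersurfaces of the allowed kind, such that all regions that occur are regular. Gluing the amplitudes of the pieces gives ${\cal Z}_\cM$, however many hypersurfaces there are and wherever they lie. The discretization is therefore perfect.

\section{Twisted thermal flat space}\label{SecFlat}

We now evaluate (\ref{M}) on the background of \cite{AD}. Its metric is $dr^2+r^2d\theta^2+dt^2+dz^2$, and the translations of $t$ and $z$ by their periods are accompanied by rotations. The modes have angular momentum $m\in\mathbb Z$ and momenta $k_t,k_z$ that depend on the twist angles. We write $\sigma^2=k_t^2+k_z^2$ and $\Delta=\sigma^2+m^2/r^2$.

With conformal data the theorem applies directly, for all twist angles. With Dirichlet data it does not, since $\pi^{\theta\theta}=0$. In either case $B$ is a finite matrix for each mode, and we can compute the contribution $M_k$ of a mode with $\sigma\neq0$, using zeta determinants of the radial operators. The sign $\propto$ omits numerical constants.

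For the solid torus of radius $r_1$, and for the annulus $r_1\leq r\leq r_2$, we put respectively
\be
U_l={\cal I}_l(\sigma r_1),\qquad U_l={\cal I}_l(\sigma r_2){\cal K}_l(\sigma r_1)-{\cal I}_l(\sigma r_1){\cal K}_l(\sigma r_2),
\ee
and $V_l=\partial_{r_1}U_l$ or $V_l=|\partial_{r_1}\partial_{r_2}U_l|$. Up to sign, these are the determinants of the boundary values, and of the radial derivatives, of a basis of scalar solutions.

Rotate the $(t,z)$ axes so that $k_z=0$. For indices $i,j\neq z$ write $\gamma_{zz}=w$, $\gamma_{zi}={\cal A}_i$ and $\gamma_{ij}=\psi_{ij}-g_{ij}w$. Then $F_z=\nabla\cdot{\cal A}$, and $F_j$ is the three-dimensional de Donder function of $\psi$. If $\eta=0$, then $w$ and ${\cal A}_t$ vanish everywhere. The Dirichlet matrix thus splits as $B=B_\psi\oplus B_{\cal A}$. Each determinant is, up to a constant, the determinant of the map from solutions to $(\eta,F)$, divided by that of the map to $(\eta,\nu)$.

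Consider first $\psi$. A Cartesian component of spin $s$ is a combination of $Z_{m-s}(\sigma r)e^{\im(m-s)\theta+\im\sigma t}$, with $Z_l={\cal I}_l$ or, on the annulus, also $(-1)^l{\cal K}_l$. Cartesian derivatives act on this basis as $\sigma$ times constant matrices, in the same way as on a plane wave with complex null momentum. So ${\cal L}$ is injective on vector solutions and $F$ maps onto them. Counting components, $6=3+3$, the image of the first map is the kernel of the second. Let $e_j$ be the basis of vector solutions. As a basis of tensor solutions we take $\sigma^{-1}{\cal L}_{e_j}g$ and tensors with $F=\sigma e_j$, which is a constant change of basis. The map to $(\eta,F)$ is then triangular. Its determinant is $(U_{m-1}U_mU_{m+1})^2$, times the determinant of (\ref{G}) for each boundary, which is proportional to $\sigma^2/r_i$. The map to $(\eta,\nu)$ has determinant $U_{m-2}U_{m-1}U_m^2U_{m+1}U_{m+2}$.

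For the planar vector write ${\cal A}=\nabla f_1+\epsilon\nabla f_2$, with scalar solutions $f_1,f_2$. Then $F_z=\sigma^2f_1$, and ${\cal A}_\theta=\pm\partial_rf_2$ where $f_1=0$. The components of spin $\pm1$ are $\sigma$ times Bessel functions of order $m\mp1$. Hence
\be
\det B_\psi\propto\frac{U_{m-1}U_{m+1}}{U_{m-2}U_{m+2}}\prod_i\frac{\sigma^2}{r_i},\qquad\det B_{\cal A}\propto\frac{U_mV_m}{U_{m-1}U_{m+1}} .
\ee

The radial Dirichlet determinant for angular momentum $l$ is $2\sqrt{r_1r_2}\,U_l$ on the annulus and $\sqrt{2\pi r_1}\,\sigma^{-|l|}U_l$ on the solid torus \cite{Lesch}. In $\det L/(\det Q)^2$ only $l=m\pm2$ survive. We find
\be\label{Mflat}
M_k^{\rm annulus}\propto\frac1{\sigma^2\sqrt{U_mV_m}},\qquad
M_k^{\rm solid}\propto\frac{\sigma^{\max(|m|,2)-3/2}}{\sqrt{{\cal I}_m(\sigma r_1)\,{\cal I}'_m(\sigma r_1)}} .
\ee

The first expression agrees with the fixed point of \cite{AD} for the choice $q(r)\propto r^4$.\footnote{The factor $\sqrt{\Delta(r_1)\Delta(r_2)}$ in the coefficient $g_{\rm io}$ of \cite{AD} has to be moved from the denominator to the numerator. The solutions $\Delta^{-1/2}\partial_r{\cal I}_m(\sigma r)$ and $\Delta^{-1/2}\partial_r{\cal K}_m(\sigma r)$ given there have Wronskian $\pm1/r$. The coefficient is the inverse determinant of their boundary values, $g_{\rm io}\propto\sqrt{\Delta(r_1)\Delta(r_2)}/V_m$, which is dimensionless as required.} Our measure leads to the same choice. The reduced measure of \cite{AD} for the two graviton amplitudes $w,x$ is proportional to $q^{-1}r^4\sigma^2\sqrt\Delta\,dw\,dx$. Ours is $\det(\sG^*\sG)^{1/2}\propto\sigma^2\sqrt\Delta/r$, times the $L^2$ measure $r\,dw\,dx$. Since (\ref{Mflat}) was computed without gluing, this is an independent check of (\ref{chain}).

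For the solid torus, $M_k$ diverges like $1/\sigma$ as $\sigma\to0$ if $|m|\geq2$, and stays finite if $|m|\leq1$. The singularities at rational twist angles thus come from the same angular momenta as in three dimensions \cite{Hol1}.

For conformal data, (\ref{omegarow}) shows that $\det B$ acquires a further factor proportional to $\delta K/\omega$, evaluated on the Dirichlet solution with $\eta=\omega h$. (The corresponding Lorentzian modes are studied in \cite{LRSW}.) On the solid torus this solution has $w=\omega\,{\cal I}_m(\sigma r)/{\cal I}_m(\sigma r_1)$, ${\cal A}=0$ and $\psi={\cal L}_\xi g$. Solving (\ref{G}) for $\psi_{AB}=2\omega h_{AB}$ gives $\xi_n=\omega r_1\Delta/\sigma^2$. The change in mean curvature is $\delta K=(\Delta-r_1^{-2})\xi_n+w/2r_1-\partial_rw/2$. With $\rho=\sigma r_1$ we obtain
\be
M_k^{\rm solid,conf}\propto M_k^{\rm solid}\,\sqrt{r_1}\,\left|\frac{(m^2+\rho^2)(m^2+\rho^2-1)}{\rho^2}+\frac12-\frac{\rho\,{\cal I}_m'(\rho)}{2\,{\cal I}_m(\rho)}\right|^{-1/2}.
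\ee
As $\rho\to0$, the expression between the bars behaves as $m^2(m^2-1)/\rho^2$ for $|m|\geq2$. It tends to $1$ for $|m|=1$ and to $-\frac12$ for $m=0$. Every mode therefore has a finite non-zero limit, and the singularities at rational twist angles are absent.

\section{Discussion}\label{Disc}

We have shown that covariant one-loop amplitudes provide a perfect discretization of linearized gravity on general Einstein backgrounds. The invariance under radial reparametrizations found in \cite{AD} becomes invariance under point-dependent deformations of the slices. Equation (\ref{jump}) explains why normal diffeomorphisms belong in the gluing measure. The lapse and shift of two glued regions need not agree, and exactly one infinitesimal displacement of the slice makes them agree. The Jacobian of this displacement is the factor needed to glue the ghost determinants.

The result has several limits. It concerns the modulus of the one-loop correction, so it says nothing about phases. We have shown that $c(\Sigma)$ is local but have not computed its density. Regularity excludes closed manifolds with Killing vectors, such as the round sphere, although it allows Killing vectors if there is a boundary. For Dirichlet data with degenerate Brown--York tensor, as on the flat cylinder, we have only given results for individual modes.

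As in \cite{AD}, the building blocks have no corners, so that the discretization is in one direction. Blocks with corners would require the analogue of (\ref{jump}) on hypersurfaces with boundary. It would also be interesting to see whether the decomposition (\ref{Phi}) can be used to glue amplitudes at higher loop order.

\appendix

\section{Second order expansion of the action}\label{App2nd}

The first variation of (\ref{action}) is
\be
2\kappa\,\delta S=\int\sqrt g\,E^{ab}\gamma'_{ab}+\oint\sqrt h\,\pi^{AB}\eta'_{AB},
\ee
where $E_{ab}$ is the trace reverse of $R_{ab}-\lambda g_{ab}$. On an Einstein background
\be\label{dRic}
2\,\delta(R_{ab}-\lambda g_{ab})=(L\gamma)_{ab}+2\nabla_{(a}F_{b)} .
\ee
The first identity in (\ref{ids}) follows by commuting derivatives. The other two follow from it, because (\ref{dRic}) vanishes on ${\cal L}_\xi g$ and, by the Bianchi identity, is annihilated by $F$.

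A second variation and an integration by parts give
\be
4\kappa\,\delta^2S=\int\big(\bar\gamma'^{ab}(L\gamma)_{ab}-2F'\cdot F\big)+2\oint\big(\eta'_{AB}p^{AB}+\bar\gamma'_{nb}F^b\big).
\ee
Gauge fixing cancels the term $F'\cdot F$. With $\bar\gamma_{nn}=\frac12(\phi-\tr\eta)$ and $\bar\gamma_{nA}=v_A$ we get (\ref{E}). The boundary term is odd under $n\to-n$. Normal derivatives enter it through
\be
2p_{AB}=\nabla_n\gamma_{AB}-h_{AB}h^{CD}\nabla_n\gamma_{CD}+\ldots,\qquad F_b=\nabla_n\bar\gamma_{nb}+\ldots,
\ee
and these combine to $\bar\gamma'^{ab}\nabla_n\gamma_{ab}$.

For conformal data the full boundary metric has the second order part $\omega\eta^\circ$. Inserted into the first variation, it gives the term $4\omega K^{AB}\eta^\circ_{AB}$ of (\ref{extra}). The other terms are the second order of $8\alpha(K+\vartheta)\sqrt{h^{\rm full}/h}$, where
\be
\sqrt{h^{\rm full}/h}=1+\tfrac{d-1}2\,\omega+\tfrac{(d-1)(d-3)}8\,\omega^2-\tfrac14\eta^\circ_{AB}\eta^{\circ AB}+\ldots
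\ee
Finally, varying $\sqrt h\,h_{AB}\pi^{AB}=-(d-2)\sqrt h\,K$ gives
\be
2h_{AB}p^{AB}=-2(d-2)\delta K-(d-2)(d-3)K\omega-2K^{AB}\eta^\circ_{AB}.
\ee
Adding the $\omega$ rows of (\ref{E}) and (\ref{extra}) then yields (\ref{omegarow}).

\section{Rules for boundary determinants}\label{AppDet}

We use two published facts about positive definite, self-adjoint, elliptic classical pseudodifferential operators $O,O'$ of positive order, acting on a vector bundle over a closed manifold.
\begin{itemize}
\item[(i)] $\det_\zeta(OO')\simeq\det_\zeta O\,\det_\zeta O'$ \cite{Fr,KV,OP}.
\item[(ii)] If $O'=O(1+E)$ with $E$ smoothing, then $\det_\zeta O'=\det_\zeta O\,\det(1+E)$ \cite{KV,Scott}.
\end{itemize}

For an invertible $A$ that is elliptic of positive order in the ordinary sense, put $\|A\|=\det_\zeta(A^*A)^{1/2}$. Then $\|A^*\|=\|A\|$. The operator $(AA')^*AA'$ is similar to $(A^*A)(A'A'^*)$, so (i) gives $\|AA'\|\simeq\|A\|\|A'\|$. For a weighted elliptic matrix, $A_0=\Omega^tA\,\Omega^{-s}$ is elliptic of order zero. We define
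\be
|A|=\frac{\|A_0\Omega\|}{\|\Omega\|}\prod_j\|\Omega_j\|^{s_j}\prod_i\|\Omega_i\|^{-t_i},
\ee
where each $\Omega$ acts on the bundle indicated by its position or label.

\emph{(D1).} Factoring $\Omega A_0\Omega$ in two ways shows that $\|\Omega A_0\|\simeq\|\Omega\|\,|A_0|$. This gives the rule for adjoints. Factoring $\Omega A_0A_0'\Omega$ as $\Omega\cdot A_0A_0'\Omega$ and as $\Omega A_0\cdot A_0'\Omega$ gives the product rule. A common shift of the weights by one replaces $A_0$ by $\Omega A_0\Omega^{-1}$, and the first relation shows that $|A|$ changes by a local factor. The rule for direct sums is immediate. The same factorizations give $|A|\simeq\|A\|$ when both are defined.

\emph{(D2).} Multiplication by $1+E$ changes $O=(A_0\Omega)^*A_0\Omega$ into $(1+E')^*O(1+E')$, with $E'$ conjugate to $E$. Now apply (ii). The rule shows that the local factors in (D1) are unchanged if we drop smoothing couplings between components, and the rules can then be applied on each component separately. We also use (D2) to define $|A|$ if $A$ acts on sections together with finitely many variables $z$. In this case we compare $A$ with $A'\oplus1$, where $A'$ is any invertible operator with the same symbol.

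\emph{(D3).} A constant $c$ has determinant $|c|^{\zeta_\Omega(0)}$, and $\zeta_\Omega(0)$ is a local integral. A covariantly constant $U$ reduces to this case on the eigenbundles of $U^*U$. A unipotent matrix with $2\times2$ blocks is conjugate to its own square by a constant diagonal matrix. Thus $|U|\simeq|U|^2$, which means $|U|\simeq1$. Other unipotent matrices are products of these.

\emph{(D4).} As the pivot has index zero, a small finite rank change makes it invertible and keeps $A$ invertible. By (D2) this multiplies both versions of $|A|$ by the same number. Gaussian elimination now writes $A$ as the direct sum of the pivot and its Schur complement, multiplied on both sides by unipotent matrices. These are bounded for both sets of weights. The weights of the Schur complement are unchanged, and those of the pivot undergo a common shift. The claim follows from (D1) and (D3).

\emph{(D5).} Let $T'=U^*TU$, and let $\cal J$ be the Jacobian of $U:\ker T'\to\ker T$. Then $U^*(T+\Pi)U=T'+VV^*$, where $V$ is the restriction of $U^*$ to $\ker T$. Split $V=V_0+V_\perp$ along $\ker T'$ and its complement, so that $|\det V_0|=\cal J$. The finite rank operator $E=V_\perp V_0^{-1}\Pi'$ has square zero, and
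\be
T'+VV^*=(1+E)\,(T'+V_0V_0^*)\,(1+E)^* .
\ee
By (D1) and (D2) we get $|U|^2\,|T|'\simeq{\cal J}^2\,|T'|'$. Since $dz={\cal J}dz'$, this is (D5).

\end{document}
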